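# A short proof and a correction of Li's theorem on dimers and spanning forests in hyperbolic circle packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Li [L] has five parts, concerning harmonic functions, spanning forests and dimers on transient plane graphs. Two of its assertions, both about the two-corner dimer measure, are false in the stated generality. We give a counterexample and prove corrected versions. We prove the rest by short Hilbert space arguments. In particular, the Cauchy–Binet formula bounds the height variance with no isoperimetric hypothesis.

## 1. Results

### Setting

Let $G=(V,E)$ be a simple, 3-connected, proper plane graph of bounded degree, with locally finite dual $G^*=(F,E)$. Give $G$ conductances $c$ that are bounded above, give $G^*$ conductances $1/c$, and assume $G$ is transient.

Draw both graphs by their double circle packing in the unit disc $\mathbb D$ [He]. The faces of each tile $\mathbb D$, and their diameters tend to $0$ at the boundary. The discs have finite total area, so the Euclidean edge lengths of $G$ satisfy
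$$\sum_e c(e)|e|^2<\infty. \tag{1}$$

Orient each edge, and orient its dual by a counterclockwise quarter turn. For a function $u$ on $V$ put
$$du(e)=u(e^-)-u(e^+),\qquad Ku=\sqrt c\,du .$$
Use the same formula in $G^*$ for functions on $F$. Thus $K$ is an $E\times(V\cup F)$ matrix. It is Li's matrix $\overline D$, up to a unit complex factor in each row.

The superposition $\overline G$ has black vertices $V\cup F$ and white vertices $E$. A perfect matching $M$ has weight $\prod_{be\in M}|K(e,b)|$. The faces of $\overline G$, called *cells*, are the incident pairs $(v,f)\in V\times F$.

**Function spaces.** Let $D$ be the space of functions on $V$ with $Ku\in\ell^2(E)$. Its squared norm is $\|Ku\|^2+u(o)^2$, for a fixed vertex $o$. For closed $A\subset\partial\mathbb D$, let $D_A$ be the closure of the functions in $D$ that vanish near $A$. Let $P_A$ be the orthogonal projection onto $KD_A$. Stars denote the same objects for $G^*$, and $g$ is the Green function (inverse Laplacian) of either graph. Put
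$$\Phi_A^e=\sqrt{c(e)}\,\big(g(\cdot,e^-)-g(\cdot,e^+)\big)+w_A^e .$$
Here $w_A^e\in D_A$ is harmonic, and $Kw^e_A$ is the projection of $1_e$ onto $\{Kw:w\in D_A\text{ harmonic}\}$. By Royden's decomposition, this says exactly that
$$\Phi_A^e\in D_A,\qquad K\Phi^e_A=P_A1_e .$$
This determines $\Phi^e_A$, up to a constant if $1\in D_A$.

A family of rays (infinite simple paths) is *null* if some $q\ge0$ with $\sum cq^2<\infty$ gives them all infinite length. A subset of $\partial\mathbb D$ is null if the rays of $G$ ending in it form a null family.

**Domains.** Take a finite connected subgraph $\Gamma$ of $G$ or $G^*$ whose bounded faces are faces of that graph, and a path $\alpha$ on its outer boundary. The *domain* $(\Gamma,\alpha)$ is the superposition of $\Gamma$ and its interior dual, with all vertices on $\alpha$ deleted. We use two kinds of sequence, and write $K_n$ for the corresponding submatrices of $K$.

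* *Temperley sequence at $\xi\in\partial\mathbb D$.* The $\Gamma_n$ exhaust $G$, $\alpha_n=\{r_n\}$, and $r_n\to\xi$ from inside. That is, for each $\varepsilon>0$ some fixed vertex is joined to $r_n$ in $\Gamma_n\cap B(\xi,\varepsilon)$ for all large $n$.
* *Two-corner sequence.* Two points cut $\partial\mathbb D$ into closed arcs $A_0,A_1$. The $\Gamma_n$ exhaust $G^*$ and are bounded by cycles $\alpha_n\cup\beta_n$, with $\beta_n\to A_0$ and $\alpha_n\to A_1$ in the Hausdorff metric.

### Statements

**Theorem A.**

1. Let $A\ne\emptyset$ be closed, and suppose that $G$ minus some neighbourhood of $A$ is transient. Then $D_A$ contains a nonconstant harmonic function. It tends to $0$ along almost every ray ending in $A$.
2. For every closed $A$, the determinantal measure $\mu_A$ with kernel $P_A$ is a tail-trivial measure on essential spanning forests. It is the limit of spanning trees wired at $A$ and free elsewhere (see §4). The measures $\mu_\emptyset$ and $\mu_{\partial\mathbb D}$ are the free and wired forests, and the edge probabilities of $\mu_A$ lie between theirs. Under the hypothesis of part 1, $\mu_A$ is not the wired forest.
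3. For $\xi$ outside a null set and every Temperley sequence at $\xi$, $K_n^{-1}(\cdot,e)$ converges. On $F$ the limit is the Green function difference $\Phi^{*e}_{\partial\mathbb D}$. On $V$ it is $\Phi^e_\emptyset$, normalised to tend to $0$ at $\xi$. The dimer measures converge to an extremal Gibbs measure.
4. For every two-corner sequence with $A_0$ not null, $K_n^{-1}(\cdot,e)$ converges to $\Phi^e_{A_0}$ on $V$ and to $\Phi^{*e}_{A_1}$ on $F$. The dimer measures converge to a Gibbs measure.
5. In any domain, let $H$ be the height difference of two independent matchings $M,M'$, with boundary value $0$. For every cell $(v,f)$,
$$\mathbb E\,H(v,f)^2\le 2\Big(2+\sqrt{g(v,v)\,g(f,f)}\Big)^2 .$$
The bound persists in every infinite-volume limit, and there each cell is almost surely surrounded by finitely many cycles of $M\triangle M'$.

**Theorem B.** There are a graph $G$ as above, with $c\equiv1$, and arcs $A_0,A_1$ for which the measure in A(4) is not extremal. For this measure, $M\triangle M'$ contains a bi-infinite path with positive probability.

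**Theorem C.** Suppose that $c\equiv1$ and that face degrees are bounded. Then $A_0$ is never null, and the measure in A(4) is extremal. If $G$ is also nonamenable, then $M\triangle M'$ almost surely has no bi-infinite path.

### Earlier work and what is new

Benjamini and Schramm [BS] constructed nonconstant harmonic Dirichlet functions by circle packing, and Hutchcroft [Hu] described them all for bounded degree triangulations. Tail triviality of the free and wired forests is from [BLPS].

Ray [R] treated Temperley boundary conditions when the wired graph is a bounded degree triangulation. He proved convergence and localisation of heights, with double exponential tails in the nonamenable case. For reversible nonamenable triangulations and almost every $\xi$, he excluded bi-infinite paths. I know of no treatment of the whole theorem other than [L].

Our results compare with [L, Theorem 1.1] as follows.

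* Li asserts both conclusions of Theorem C without bounded face degrees or nonamenability [L, Proposition 6.5, Theorem 7.3]. **Theorem B refutes both assertions, so the theorem cannot be proved as stated.** Theorem C covers all transitive hyperbolic tilings. I do not know whether its last assertion needs nonamenability.
* Li's variance bound assumes an isoperimetric inequality of dimension greater than 8. A(5) assumes none.
* For Temperley boundary conditions, Li claims extremality and absence of bi-infinite paths only under his Assumption 6.15. That assumption says that the resistance from a fixed vertex to $r_n$ stays bounded, and by Lemma 2(a) it never holds. We prove extremality without it. We make no new claim about bi-infinite paths in this case.

The main simplifications are Lemmas 3 and 6. The first replaces Li's calculus of random projections by a count of forests. The second replaces heat kernel bounds and sums of correlations along geodesics.

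Some conventions of [L] need to be made precise.

* In A(3), convergence from inside is needed, since a thin corridor can move $r_n$ anywhere without changing the limit.
* Li bounds $c$ everywhere except in his convergence statement for part 3. For unbounded $c$ with both networks transient, our convergence proof still works, with countably many further exceptional $\xi$.
* If $A_0$ is null, Li's formula determines the limit on $V$ only up to a constant. Our proof gives convergence up to that constant.
* Iterated limits reduce to sequences by diagonalisation. Neighbourhoods in Li's path metric give the same $D_A$, by Lemma 1(a).
* As in [L], an "extremal" forest measure means a tail-trivial one.

We use the following classical facts [LP, So]. A network is transient iff it carries a unit flow of finite energy, iff its rays do not form a null family. Free and wired currents converge in $\ell^2$ along exhaustions. A Gibbs measure is extremal iff its tail is trivial [Ge, Theorem 7.7]. Other cited results are stated where used.

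## 2. Boundary values and proof of A(1)

A *unit flow from $b$* is a vector $\theta\in\ell^2(E)$ with $\langle\theta,Ku\rangle=u(b)$ for all finitely supported $u$ on the graph containing $b$. A flow is *sourceless* if all these products vanish. By planarity, the sourceless flows on $G$ are the vectors $K\psi$ with $\psi\in D^*$.

By (1), almost every ray $\omega$ ends at a point of $\partial\mathbb D$. Each $u\in D$ has a limit $u(\omega)$ along almost every ray. If $Ku_k\to Ku$, then along a subsequence $\sum_{e\in\omega}|du_k-du|\to0$ for almost every $\omega$. This is Fuglede's lemma: take $q=\sum_k|du_k-du|$ over a fast subsequence.

The next lemma extends a theorem of Yamasaki, which is part (a) for $A=\partial\mathbb D$ (see [So]).

**Lemma 1.** Let $A\subset\partial\mathbb D$ be closed.

(a) A function $u\in D$ lies in $D_A$ iff $u(\omega)=0$ for almost every ray ending in $A$.

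(b) Let subgraphs $G_j$ increase to $G$, and suppose almost every ray ending in $A$ lies in some $G_j$. Then any vector orthogonal to all sourceless flows supported in the $G_j$ lies in $KD_A$.

*Proof.* (a) Necessity is Fuglede's lemma. For sufficiency, assume $A\neq\emptyset$. By (1), we can choose a positive $q\ge|du|$ such that $\sum cq^2<\infty$, the exceptional rays have infinite $q$-length, and $q(e)/|e|\to\infty$ at infinity.

Let $\rho_k$ be the $q$-distance to the $1/k$-neighbourhood of $A$, and let $\rho=\lim\rho_k$. It suffices to show $|u|\le\rho$. Indeed, the functions $\max(-\rho_k,\min(u,\rho_k))$ vanish near $A$ and have increments at most $q$, so they then converge to $u$ in $D$.

Suppose $\rho(x)<\infty$. Take paths $\pi_k$ from $x$ to the $1/k$-neighbourhood of $A$, of $q$-length at most $\rho(x)+1/k$. Take increasing finite sets $V_m\ni x$ such that $q(e)\ge m|e|$ unless both ends of $e$ lie in $V_m$. Along a diagonal subsequence, the last vertex of $\pi_k$ in $V_m$ is eventually a fixed vertex $x_m$. With $x_0=x$,
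$$\operatorname{dist}(x_m,A)\le\rho(x)/m,\qquad \sum_m d_q(x_{m-1},x_m)\le\rho(x).$$
Join the $x_m$ by nearly shortest paths and erase loops. This gives a ray from $x$ ending in $A$, of $q$-length at most $\rho(x)+\varepsilon$. It is not exceptional, so $|u(x)|\le\rho(x)+\varepsilon$.

(b) The vector is orthogonal to finite cycles, so it equals $Ku$ for some $u\in D$. On $G_j$ it is a limit of vectors $Ku_k$ with $u_k$ finitely supported. By Fuglede's lemma, along a subsequence, $u(\omega)-u(o)=-\lim u_k(o)$ for almost every ray from $o$ in $G_j$. These families increase with $j$, and every ray shares a tail with a ray from $o$. So $u(\omega)$ is almost everywhere constant on rays ending in $A$. Apply (a). ∎

**Lemma 2.** (a) For each $\xi\in\partial\mathbb D$ we have $1\in D_{\{\xi\}}$. Hence countable sets are null, and the resistance between $o$ and $x$, in any subgraph, tends to infinity as $x\to\xi$.

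(b) For each $f\in F$ and each proper closed arc $A$, some unit flow on $G^*$ from $f$ vanishes near $A$. In particular $G^*$ is transient.

*Proof.* (a) Let $\phi_r=\min(1,|z-\xi|/r)\in D_{\{\xi\}}$. Its energy is at most a constant times the sum of its squared oscillations over the discs of the packing. Only discs meeting $B(\xi,r)$ contribute. Such a disc, of radius $s$, has oscillation at most $2\min(s,r)/r$, and it contains a disc of radius $\min(s,r)$ inside $B(\xi,3r)$. Comparing areas bounds the sum by $36$. So $\phi_r\to1$ weakly in $D$ as $r\to0$.

(b) Take a smooth map to $\mathbb R/\mathbb Z$ that depends only on $\arg(z-f)$, has degree one, and is constant near $A$. Send along $e^*$ the increment of this map along $e$. The increments sum to $1$ around $f$ and to $0$ around every other face. They are $O(|e|)$, so the energy is finite by (1). ∎

**Proof of A(1).** Following [BS, L], start from $u=\operatorname{dist}(\cdot,A)\in D_A$. Its harmonic part $w$ differs from $u$ by an element of $D_{\partial\mathbb D}$. So $w\in D_A$, and $w(\omega)=u(\omega)$ almost everywhere. By hypothesis $u(\omega)>0$ on a non-null family. For each $t>0$ the set $\{\xi\in\partial\mathbb D:u(\xi)=t\}$ is countable, hence null. So $w$ is not constant. ∎

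## 3. Finite networks

In a domain $(\Gamma,\alpha)$, contract $\alpha$ to a root, and take the outer face as a second root. This gives a dual pair of finite networks with incident roots. Their edges $E_n$ are the white vertices of the domain, and their non-root vertices are the black ones.

Split $K_n=(X\ \,Y)$ into its columns in $V$ and in $F$. As in [K2], $X^{\mathsf T}Y=0$, while $X^{\mathsf T}X$ and $Y^{\mathsf T}Y$ are the Laplacians grounded at the roots. Write $g_n$ for their inverses. By Euler's formula $K_n$ is square. So **row $b$ of $K_n^{-1}$ is the unit current $i_n^b=K_ng_n(b,\cdot)$ from $b$ to its root**. The ranges of $X$ and $Y$ are orthogonal complements in $\ell^2(E_n)\subset\ell^2(E)$. Call the projections onto them $P_n$ and $P_n^*$.

Let $T$ be the weighted random spanning tree and $T^*$ its dual tree. Let $\gamma_b$ be the unit flow along the tree path from $b$ to the root. In our normalisation its nonzero entries are $\pm c^{-1/2}$ for $b\in V$ and $\pm c^{1/2}$ for $b\in F$.

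Matching each $b$ to the first edge of its path gives the dimer measure (Temperley's bijection [KPW]). Kirchhoff's theorem says that $\mathbb E\gamma_b=i_n^b$. The transfer current theorem [LP] and Kenyon's formula [K1] read
$$\mathbb P(S\subset T)=\det P_n|_S,\qquad \mathbb P(b_1e_1,\dots,b_ke_k\in M)=\det\big[K(e_j,b_j)\,i_n^{b_j}(e_l)\big]_{j,l}. \tag{2}$$
So pointwise convergence of $K_n^{-1}$ implies convergence of the dimer measures, and the limit is Gibbs.

For finite $\Lambda\subset E_n$, let $\mathcal F_\Lambda$ be generated by the unoriented edge set $T\setminus\Lambda$. The next lemma is a variant of the variance bound in [BLPS, §8].

**Lemma 3.** In any finite network, let $\gamma$ be the unit flow along the tree path from $x$ to $y$, and let $i=\mathbb E\gamma$. Then
$$\sum_{e\in\Lambda}\operatorname{Var}\mathbb E[\gamma(e)\mid\mathcal F_\Lambda]\le\sum_{e\notin\Lambda}i(e)^2 .$$

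*Proof.* The effective resistance $\|i\|^2$ equals $Z'/Z$. Here $Z$ is the total weight of spanning trees, and $Z'$ is that of two-component spanning forests separating $x$ from $y$.

Given $T\setminus\Lambda=\tau$, the set $T\cap\Lambda$ is the random spanning tree of a minor. Hence $\sum_{e\in\Lambda}\mathbb E[\gamma(e)\mid\tau]^2=Z'_\tau/Z_\tau$, where the subscript restricts to configurations equal to $\tau$ off $\Lambda$. Averaging with weights $Z_\tau/Z$ gives at most $Z'/Z$. Subtract $\sum_{e\in\Lambda}i(e)^2$. ∎

Along a sequence of networks, call a uniformly bounded random variable $U$ *insensitive* if
$$\lim_{\Lambda\uparrow E}\limsup_n\operatorname{Var}\mathbb E[U\mid\mathcal F_\Lambda]=0 .$$
By Lemma 3, $\gamma(e)$ is insensitive whenever $\mathbb E\gamma$ converges in $\ell^2$. Applied in the minor, (2) expresses conditional probabilities as fixed polynomials in the bounded variables $\mathbb E[\gamma(e)\mid\mathcal F_\Lambda]$. Since $P_n1_e=\sqrt{c(e)}\,\mathbb E(\gamma_{e^-}-\gamma_{e^+})$, we obtain:

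* **(I)** If $P_n$ converges strongly, every cylinder event of $T$ is insensitive.
* **(II)** If every $\gamma_b(e)$ is insensitive, so is every cylinder event of $M$.

## 4. Proof of A(2)

Li uses two approximation schemes.

*First scheme.* Wire a neighbourhood $U_j$ of $A$ to a point, take the free forest, and let $U_j$ shrink to $A$. The kernel at stage $j$ projects onto $\{Ku:u\in D,\ u|_{U_j}=0\}$. These spaces increase to a dense subspace of $KD_A$.

*Second scheme.* Take the wired forests of subgraphs $G_j$ that accumulate only on $A$ and satisfy the hypothesis of Lemma 1(b). The kernel is $1_{E(G_j)}-Q_j$, where $Q_j$ projects onto the sourceless flows in $G_j$. These flows are orthogonal to $KD_A$, because a function vanishing near $A$ has finite support in $G_j$. By Lemma 1(b), $Q_j\uparrow I-P_A$.

In both schemes, a diagonal sequence of finite networks has $P_n\to P_A$ strongly. By (2) their spanning trees converge to $\mu_A$, which therefore has no cycles and no finite components. By (I), every cylinder event is independent of the tail, so the tail is trivial.

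The remaining assertions follow from $P_{\partial\mathbb D}\le P_A\le P_\emptyset$. Under the hypothesis of A(1), $P_A-P_{\partial\mathbb D}$ is a nonzero projection, so it has a nonzero diagonal entry. ∎

Li's wording also permits approximating sets that are too thin near $A$. The same monotonicity then gives a tail-trivial limit, but that limit need not be wired on $A$.

## 5. Limits of the inverse matrix

**Proof of A(4).** Let $u\in D$ vanish near $A_0$, and let $\psi\in D^*$ vanish near $A_1$. For large $n$,
$$1_{E_n}Ku=Xu,\qquad 1_{E_n}K\psi=Y\psi .$$
Hence $P_nKu\to Ku$ and $P_nK\psi\to0$.

These two families of vectors span a dense subspace of $\ell^2(E)$. To see this, apply Lemma 1(b) to $A_0$, with $G_j$ formed by the edges at distance at least $1/j$ from $A_1$. Its hypothesis holds because the two endpoints of $A_0$ are null. Each sourceless flow in $G_j$ is $K\psi$ with $\psi$ constant near $A_1$, and we may take that constant to be $0$. Therefore
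$$P_n\to P_{A_0},\qquad P_n^*\to P^*_{A_1}\qquad\text{strongly.}$$

Since $A_0$ is not null, some $G_j$ has a transient component. So from each $v\in V$ there is a unit flow $\theta$ vanishing near $A_1$. For $u$ supported in the domain, $Ku$ and $Xu$ differ only on edges crossing $\alpha_n$. Thus for large $n$ we have $\langle\theta,Xu\rangle=u(v)$ for all such $u$. This gives
$$i_n^v=P_n\theta\to P_{A_0}\theta\quad\text{in }\ell^2 .$$
It also gives $\langle\theta,Ku\rangle=u(v)$ for all $u\in D_{A_0}$. Hence $K_n^{-1}(v,e)\to\langle\theta,P_{A_0}1_e\rangle=\Phi^e_{A_0}(v)$. For $f\in F$, use the flow of Lemma 2(b) in the same way. ∎

Call $\xi\in\partial\mathbb D$ *good* if random walk on $G^*$ almost surely does not accumulate at $\xi$.

**Lemma 4.** The points that are not good form a null set.

*Proof.* Let $S$ be the set of $\xi\in\partial\mathbb D$ such that every disc around $\xi$ contains a transient subnetwork of $G$. Its complement is covered by countably many open discs containing none, so it is null.

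Consider two disjoint closed discs from a countable base, each containing a transient subnetwork. Take a unit flow in each, subtract them, and join the sources by a finite path. The result is sourceless, so it equals $K\psi$ with $\psi\in D^*$. The function $\psi$ is constant near each of the two open arcs of $\partial\mathbb D$ between the discs. The two constants differ by the flux, which is $1$.

On a transient network, a function of finite energy converges almost surely along random walk [ALP]. So the dual walk does not accumulate on both arcs.

It follows that the walk almost surely accumulates at no more than three points of $S$: given four in cyclic order, use small discs around the first and third. Hence only countably many points of $S$ fail to be good. Apply Lemma 2(a). ∎

**Proof of convergence in A(3).** Here the dual is wired and the primal is free. So $i_n^f\to Kg(f,\cdot)$ in $\ell^2$, and $P_n\to P_\emptyset$ strongly. Put $u_n(v)=K_n^{-1}(v,e)$ and $u_n(r_n)=0$. Since $Xu_n=P_n1_e$, the increments of $u_n$ converge to those of $\Phi^e_\emptyset$. Only the additive constant remains.

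Let $\xi$ be good. Start a dual walk at each end of $e^*$. Let $p(\varepsilon)$ be the sum of their probabilities of ever crossing an edge contained in $B(\xi,\varepsilon)$. Then $p(\varepsilon)\to0$ as $\varepsilon\to0$.

Suppose $x$ and $y$ are joined by a path $\sigma$ in $\Gamma_n\cap B(\xi,\varepsilon)$, with $\varepsilon$ small. If their tree path uses $e$, then $\sigma$ crosses the cycle in $T^*\cup\{e^*\}$. So $\sigma$ crosses one of the two dual tree paths from the ends of $e^*$ to the root. Each of these is distributed as a loop-erased walk, by Wilson's algorithm. Therefore
$$\mathbb P\big(\gamma_x(e)\ne\gamma_y(e)\big)\le p(\varepsilon),\qquad |u_n(x)-u_n(y)|\le p(\varepsilon)/\sqrt{c(e)} . \tag{3}$$

Any two vertices close enough to $\xi$ are joined within $B(\xi,\varepsilon)$, along the faces met by the segment between them. So $\Phi^e_\emptyset$ has a limit at $\xi$, which we normalise to be $0$. Taking $y=r_n$ in (3) now gives $u_n\to\Phi^e_\emptyset$. ∎

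Green functions vanish along almost every ray, so this agrees with Li's normalisation of the harmonic term. Extremality is proved in §8.

## 6. Heights and proof of A(5)

Fix a domain and two independent matchings $M,M'$. Their height difference $H$ is $0$ outside the domain. It increases by $1_M-1_{M'}$ on crossing an edge whose black end is on the right. Exchanging $M$ and $M'$ along any cycle of $M\triangle M'$ preserves their joint weight. So the cycles carry independent fair signs, and for cells $x,y$,
$$\mathbb E\,H(x)H(y)=\mathbb E\,\#\{\text{cycles surrounding both $x$ and $y$}\}. \tag{4}$$

The next identity is a form of the relation between height and winding in [KPW]. Primes refer to $M'$.

**Lemma 5.** $H(v,f)=\langle\gamma_v,\gamma'_f\rangle$.

*Proof.* Both sides vanish if $v$ or $f$ is a root, so we compare increments. Let $e$ start at $v$, and let $e^*$ run from $f_1$ to $f_2$. The dual flow $\sigma=\sqrt{c(e)}\,1_e+\gamma'_{f_2}-\gamma'_{f_1}$ is sourceless, so $\sigma=Xu$ for some $u$. Hence $\langle\gamma_v,\sigma\rangle=u(v)=\langle\gamma'_v,\sigma\rangle$. Since $T'$ and its dual use disjoint sets of edges, this reads
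$$\langle\gamma_v,\gamma'_{f_1}-\gamma'_{f_2}\rangle=\sqrt{c(e)}\,\big(\gamma_v(e)-\gamma'_v(e)\big)=1_M(ve)-1_{M'}(ve).$$
The right side is $H(v,f_1)-H(v,f_2)$. Increments in $v$ are checked in the same way, exchanging the two graphs and the two matchings. ∎

Thus $H=h-h'$, where $h=\mathbb E[H\mid M]$ is the centred height of $M$, and
$$h(v,f)=\langle\gamma_v,i_n^f\rangle=-\langle i_n^v,\gamma_f\rangle .$$

**Lemma 6.** (a) If $\eta\in\operatorname{ran}Y$, then $\mathbb E\langle\gamma_v,\eta\rangle^2\le g_n(v,v)\|\eta\|^2$. The same holds with the two graphs exchanged.

(b) $\mathbb E\,h(v,f)h(v',f')\le g_n(v,v')\,g_n(f,f')$.

Part (a) is a second moment bound of the kind known for volume sampling and determinantal processes; see [DW, KL]. Part (b) is needed only in §9.

*Proof.* Let $X_S$ be the square submatrix of $X$ with rows $S$, and let $Z=\det X^{\mathsf T}X$. Then $\mathbb P(T=S)=(\det X_S)^2/Z$. Let $X^{v,\eta}$ be $X$ with column $v$ replaced by $\eta$. By Cramer's rule,
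$$\langle\gamma_v,\eta\rangle=(X_T^{-1}\eta_T)(v)=\det X_T^{v,\eta}/\det X_T .$$
If $\eta,\eta'$ are orthogonal to the columns of $X$, the Cauchy–Binet formula gives
$$\sum_S\det X_S^{v,\eta}\,\det X_S^{v',\eta'}=\det\big((X^{v,\eta})^{\mathsf T}X^{v',\eta'}\big)=Z\,g_n(v,v')\,\langle\eta,\eta'\rangle .$$
The spanning trees contribute $Z\,\mathbb E\langle\gamma_v,\eta\rangle\langle\gamma_{v'},\eta'\rangle$ to the sum. In (a) the remaining terms are squares, which proves (a).

For (b) take $\eta=i_n^f$ and $\eta'=i_n^{f'}$, so that $\langle\eta,\eta'\rangle=g_n(f,f')$. A remaining term vanishes unless $X_S$ has corank one. In that case $S$ has exactly one component $U$ missing the root, and exactly one cycle. Let $J$ be the set of faces that this cycle separates from the root face. The right and left kernels of $X_S$ are spanned by $1_U$ and $Y1_J$. So its adjugate is $\kappa\,1_U(Y1_J)^{\mathsf T}$ for some real $\kappa$, and the term equals
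$$\kappa^2\,1_U(v)1_U(v')1_J(f)1_J(f')\ge0 . \qquad∎$$

**Proof of A(5).** The argument is symmetric in $G$ and $G^*$, so assume $\Gamma\subset G$.

First let $\alpha=\{r\}$. Let $j\in\operatorname{ran}X$ be the unit current from $v$ to the whole outer boundary of $\Gamma$. Then $\|j\|^2\le g(v,v)$. Let $j'$ carry its outflow to $r$ along simple boundary paths. The path $\gamma_f$ crosses the boundary once, so $|\langle j',\gamma_f\rangle|\le1$. Also $j+j'-i_n^v\in\operatorname{ran}Y$, so its product with $\gamma_f$ is deterministic. Lemma 6(a) and $g_n(f,f)\le g(f,f)$ give
$$\|h(v,f)\|_2\le\|\langle j+j',\gamma_f\rangle\|_2\le\sqrt{g(v,v)g(f,f)}+1 .$$

For general $\alpha$, let $r$ be one of its ends. Extend the random matching of $(\Gamma,\alpha)$ to a matching of $(\Gamma,\{r\})$ by dimers along $\alpha$. Take an independent random matching $N$ of $(\Gamma,\{r\})$, and exchange the two matchings along all cycles that avoid $\alpha$. This preserves their joint law.

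The new matching of $(\Gamma,\alpha)$ differs from the original $N$ only on cycles touching the boundary. At most one of these surrounds a given cell. So the standard deviations of the two heights differ by at most $1$.

Since $\mathbb EH^2=2\,\mathbb Eh^2$, the bound follows. Fatou's lemma and (4) give the infinite-volume statements. ∎

## 7. Proof of Theorem B

The idea is to build a bi-infinite line along which, with high probability, every vertex except the centre is matched toward the centre.

**The graph.** On $\mathbb Z^2$, make each row $\{(k,j):k\in\mathbb Z\}$ a path. Join $x_k=(k,0)$ to $(k,\pm1)$ and $(k+1,\pm1)$. For $j\ge1$, join $(k,\pm j)$ to $(2k+i,\pm(j+1))$ for $i=0,1,2$. This is a simple triangulation of the plane, so it is 3-connected.

For each $k\ne0$ and each sign, subdivide the two edges from $x_k$ to row $\pm1$ into $Nk^4$ edges each. Join corresponding new vertices by rungs, forming a ladder. Subdividing two edges and joining the new vertices preserves 3-connectivity. So the resulting graph $G$ is simple, 3-connected and proper, with bounded degrees and finite faces. The binary trees above and below $x_0$ give $g(x_0,x_0)\le1$ for every $N$.

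Fix $N$ so large that
$$\sum_{k\ne0}\ \sum_{m\ge|k|}\frac{4(|k|+2)}{Nm^4}<0.1 .$$

**The arcs.** Two-corner sequences exist for any arcs. Take the faces of $G^*$ meeting $\{|z|<1-1/n\}$, fill the holes, and cut the boundary cycle where the radii to the two endpoints first meet it.

As $A_1$ shrinks to a point, $A_0$ becomes non-null and $D_{A_0}$ decreases to $D_{\partial\mathbb D}$, by Lemmas 1(a) and 2(a). So the limiting current $i^{x_0}=P_{A_0}\theta$ of §5 tends to the wired current, which is symmetric under $j\mapsto-j$.

By (2), the probability that $v$ is matched along an edge is the current $i^v$ leaving $v$ through that edge. Choose $A_1$ so short that $\|i^{x_0}\|^2\le2$, and that the probabilities that $x_0$ is matched upward and downward differ by less than $0.1$.

**The line is usually frozen.** For $k\ge1$ let $a=\lim g_n(x_k,\cdot)$. The maximum principle and the triangle inequality for resistance give $0\le a\le k+2$. Along a ladder, the sum of the values of $a$ on the two rails is an affine function of position. So each ladder at $x_m$ carries current at most $2(k+2)/(Nm^4)$.

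The current through $x_mx_{m+1}$ tends to $0$ as $m\to\infty$, since the energy is finite. By conservation of current,
$$\mathbb P(x_k\text{ is not matched toward }x_0)\le\sum_{m\ge k}\frac{4(k+2)}{Nm^4}.$$
The same holds for negative $k$. So with probability above $0.9$, every $x_k$ with $k\ne0$ is matched toward $x_0$. Split this event into $\mathcal U$ and $\mathcal D$, according as $x_0$ is matched upward or downward. Both have positive probability.

**Conclusion.** Let $M\in\mathcal U$ and $M'\in\mathcal D$. The component of $M\triangle M'$ through $x_0$ crosses row $0$ there. It cannot cross again, because every other vertex of $\overline G$ on that row is covered by a common dimer. So it is a bi-infinite path.

In particular, the tail event "the matching differs in finitely many edges from a member of $\mathcal U$" contains $\mathcal U$ and is disjoint from $\mathcal D$. So the tail is not trivial. ∎

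## 8. Extremality in A(3) and Theorem C

Under the hypotheses of Theorem C, (1) also holds for $G^*$. Lemma 2(b), with the graphs exchanged, gives a unit flow on $G$ vanishing near $A_1$. So $A_0$ is not null.

We use a theorem of Hutchcroft and Nachmias [HN, Theorem 1.1]: the free spanning forest of a bounded degree proper plane network, with conductances bounded above, is almost surely connected.

**Step 1: cylinder events of $M$ are insensitive.** By §5, $i_n^b$ converges in $\ell^2$, except possibly for $b\in V$ in a Temperley sequence. In that case write $\gamma_v=(\gamma_v-\gamma_x)+\gamma_x$, with $x$ joined to $r_n$ near $\xi$. The mean of the first term is a free current, so it converges in $\ell^2$. By (3), $\mathbb P(\gamma_x(e)\ne0)\le p(\varepsilon)$. So every $\gamma_b(e)$ is insensitive, and (II) applies.

**Step 2: tree paths avoiding the root are tight.** Fix vertices $x,y$ of the same graph. We claim that the probability that their tree path avoids the root and leaves a finite edge set $\Lambda'$ tends to $0$, as $n\to\infty$ and then $\Lambda'\uparrow E$.

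Apply Rayleigh monotonicity one edge at a time. It shows that a given root-avoiding path is at most as likely to lie in our tree as in the spanning tree of the network with the root deleted (take the component of $x$). The latter trees converge to the free forest. Summing over paths proves the claim whenever that forest is connected. This covers $G$, and it covers $G^*$ in Theorem C.

For $G^*$ in a Temperley sequence, Rayleigh monotonicity instead bounds the probability of each path by its probability in the wired forest. These probabilities sum to at most $1$ over all paths from $x$ to $y$, so the claim follows again.

**Step 3.** Fix finite sets $\Lambda\subset\Lambda'$. Consider the root-avoiding paths in $T\setminus\Lambda$ or $T^*\setminus\Lambda$ that join two endpoints of edges of $\Lambda$. Let $\mathcal G\in\mathcal F_\Lambda$ be the event that all of them stay in $\Lambda'$. By Step 2, $\limsup_n\mathbb P(\mathcal G^c)\to0$ as $\Lambda'\uparrow E$.

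On $\mathcal G$, the dimer at each white vertex $e\notin\Lambda'$ is determined by $\mathcal F_\Lambda$. To see this, delete $\Lambda$ and $e$ from the tree containing $e$, and look at the components of the two ends of $e$. If one contains the root, $e$ points to it. Otherwise exactly one touches $\Lambda$, and $e$ points to that one.

So for a cylinder event $\mathcal B$, and any cylinder event $\mathcal C$ depending only on dimers outside $\Lambda'$,
$$|\operatorname{Cov}(1_{\mathcal B},1_{\mathcal C})|\le\big(\operatorname{Var}\mathbb P(\mathcal B\mid\mathcal F_\Lambda)\big)^{1/2}+\mathbb P(\mathcal G^c).$$
Let $n\to\infty$, then $\Lambda'\uparrow E$, then $\Lambda\uparrow E$. Under the limit measure $\mathcal B$ is independent of the tail, so the tail is trivial. ∎

## 9. No bi-infinite paths in Theorem C

The adjacency graph of cells and the graph $G^*$ have bounded degree and are roughly isometric to $G$, so they are nonamenable. Hence balls grow exponentially, $g(b,b)$ is bounded, and finitely supported functions on cells satisfy $\sum\psi^2\le C\sum(d\psi)^2$ [LP, Chapter 6].

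By A(5), the centred heights have uniformly bounded variance. Pass to a subsequence along which they converge in law. The limit $h$ takes values in $\kappa(y)+\mathbb Z$ at each cell $y$, for a deterministic $\kappa$. Its increments are $1_M-p$, where $p$ denotes the edge probabilities.

Call a function with values in $\kappa+\mathbb Z$ and increments in $\{-p,1-p\}$ *admissible*. Admissible functions are closed under max and min. Given its values off a finite set, $h$ is uniform among admissible extensions.

Along one side of a bi-infinite path of $M\triangle M'$, the difference $h-h'$ is a nonzero constant. By symmetry, it suffices to show that the cluster $R$ of a fixed cell $x=(v,f)$ in $\{h>h'\}$ is almost surely finite.

**A first moment bound.** In a finite domain, if $y\in R$, then the outermost cycle around $x$ also surrounds $y$. By (4) and Lemma 6(b),
$$\mathbb P(y\in R)\le2\varphi(y),\qquad \varphi(v',f')=a(v')\,a^*(f'),$$
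where $a=g_n(v,\cdot)$ and $a^*=g_n(f,\cdot)$ are extended by zero.

The law of $(h,-h')$ is uniform on a distributive lattice, and $\{y\in R\}$ is increasing in it. The FKG and Chebyshev inequalities therefore give
$$\mathbb P\big(y\in R,\ \text{and } h(y)<-L/4\text{ or }h'(y)>L/4\big)\le C\varphi(y)/L^2. \tag{5}$$

By §5, $a$ and $a^*$ converge pointwise and are bounded by a constant $C_0$. Put $\psi=\min(\varphi,t)$. Between adjacent cells $(v',f')$ and $(v'',f')$ with $a(v')<a(v'')$, Cauchy–Schwarz gives
$$(d\psi)^2\le\big(a(v'')-a(v')\big)\int_{a(v')}^{a(v'')}\min(C_0,t/s)^2\,ds .$$
Only edges of $E_n$ contribute, and the total current across each level of $a$ is at most $1$. The same holds for $a^*$. Hence
$$\sum(d\psi)^2\le4\int_0^\infty\min(C_0,t/s)^2\,ds=8C_0t .$$
Nonamenability now gives
$$\#\{\varphi>t\}\le C/t. \tag{6}$$
All these bounds pass to the limit, where we work from now on.

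**Two Harnack bounds.** The functions $a,a^*$ are positive and superharmonic, so $\log\varphi$ is Lipschitz.

The function $a(v)-a$ is nonnegative and harmonic off $v$. Its values at the neighbours of $v$ are the probabilities of the dimers at $v$, and they sum to $1$. These neighbours are joined in $G-v$ by paths of bounded length, so the values are comparable. This applies at every black vertex, so $p_0\le p\le1-p_0$ for some $p_0>0$.

**Windows.** Let $\lambda=-\delta\log\varphi$, with $\delta>0$ so small that $\lambda$ is $p_0$-Lipschitz. By (6) its sublevel sets are finite. Fix a large $L$, take $t>\lambda(x)+3L$, and put $W_j=\{|\lambda-t|\le jL\}$. Summing (6) over dyadic ranges gives $\sum_{W_3}\varphi\le CL$.

Let $\mathcal E$ be the event that:

* $R$ is infinite and $|R\cap W_3|\le L^2$;
* $h\ge-L/4$ and $h'\le L/4$ on $R\cap W_3$.

By Markov's inequality and (5), $\mathbb P(R\text{ infinite})\le\mathbb P(\mathcal E)+C/L$.

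On $\mathcal E$ we have $h-h'\le L/4$ on $R\cap W_2$. Otherwise $R\cap W_3$ would contain a ball of radius $L/4$, which has more than $L^2$ cells. Thus $|h|,|h'|\le L/2$ on $R\cap W_2$.

**Cutting the cluster.** Round $|\lambda-t|-L$ down into $\kappa+\mathbb Z$, and call the result $\chi$. It is admissible, because the increments before rounding lie in $[-p,1-p]$. Let $Q$ be the set of cells of $W_2$ joined to $x$ within $R\cap\{\lambda\le t+2L\}$. On $\mathcal E$, replace $h$ on $Q$ by
$$m=\min\big(h,\max(h',\chi)\big).$$

The result is admissible. Indeed, let $y\in Q$ be adjacent to $z\notin Q$. If $z\notin R$, then $h(z)\le h'(z)$, so $m(z)=h(z)$. Otherwise $z\notin W_2$, so $\chi(y)\ge L-2\ge h(y)$ and $m(y)=h(y)$.

On $Q\cap\{|\lambda-t|\le1\}$ we have $m=h'$. So the new cluster of $x$ lies in $\{\lambda<t\}$ and is finite. It still reaches $\{\lambda\ge t-2L-1\}$.

This map is at most $2^{4L^2}$-to-one. To undo it, explore the old cluster of $x$ within $\{\lambda\le t+2L\}$. The old height is unknown only at the examined cells of $W_2$. There are at most $4L^2$ of these, and each has two possible values given its explored neighbour.

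The map changes $h$ only on the finite set $W_2$, where $h$ is conditionally uniform. Hence
$$\mathbb P(\mathcal E)\le2^{4L^2}\,\mathbb P\big(R\text{ is finite and meets }\{\lambda\ge t-2L-1\}\big).$$
The right side tends to $0$ as $t\to\infty$. So $\mathbb P(R\text{ infinite})\le C/L$ for every large $L$. ∎
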